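# Every Oriented Path Has an Upward Straight-Line Embedding into Every General Point Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex oriented path admits an upward planar straight-line embedding into every set of $n$ points in general position. This settles a problem that has been open since the first papers on upward straight-line point set embeddings. For arbitrary oriented paths, the statement was known for convex point sets, while for general point sets the best guarantee required $(n-1)^2+1$ points. Our proof is constructive and yields the embedding in $O(n^2\log^3 n)$ time.

## 1 Introduction

An *upward straight-line embedding* (*UPSE*) of a digraph $G$ into a point set $S$ places the vertices of $G$ on distinct points of $S$ so that the segments representing the arcs do not cross and the tail of every arc lies below its head. A point set is *general* if it contains no three collinear points and no two points with equal $y$-coordinates. An *oriented path* is a digraph whose underlying graph is a path.

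The undirected graphs that can be drawn without crossings on every general point set of the same size are exactly the outerplanar graphs (Gritzmann *et al.* [11]). The upward setting is much less understood. Binucci *et al.* [6] showed that every oriented path has an UPSE into every convex point set of the same size, and that some directed trees do not. Geyer *et al.* [10] proved that testing for an UPSE is $\mathcal{NP}$-complete, and Kaufmann, Mchedlidze and Symvonis [12] gave a polynomial test for convex point sets. Beyond convex position, the most basic question remained open:

> *Does every $n$-vertex oriented path have an UPSE into every general set of $n$ points?*

The answer was known to be positive for several families of paths, defined by restrictions on the number or the lengths of their maximal directed subpaths [4,5,6,7]. Even for paths with three such subpaths, the result of Arseneva *et al.* [5] requires the middle one to be a longest one. Aichholzer *et al.* [2] report a verification for $n\le 10$. When extra points are allowed, Angelini *et al.* [4] showed that $n2^{k-2}$ points suffice for a path with $k$ sources and sinks, and Mchedlidze [13] showed that $(n-1)^2+1$ points always suffice. The question is the first open problem in [5], where it is also suggested that a positive answer might not come with an efficient algorithm. It is again stated as open by Alegría *et al.* [3].

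We answer the question in the affirmative and give a polynomial time construction. We draw the path from one end, consuming points from the left side of the convex hull of the unused points, or from just behind it. Peeling the hull is a standard way to avoid crossings (see, e.g., [1]). The process may get stuck at the highest unused point when it has to go up, or at the lowest one when it has to go down. We show that it can always be continued so that *both* outcomes remain possible, until only one point is left. This strategy is borrowed from the bivalence argument of Fischer, Lynch and Paterson [9] in distributed computing. The main work is to find a set of moves under which two nearby states can always be steered to the same outcome.

In Section 2, we fix the notation. In Section 3, we define the states and moves and show that they produce planar drawings. In Section 4, we prove the statement on nearby states. In Section 5, we derive the main theorem and the algorithm. In Section 6, we state a consequence for simultaneous embeddings.

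## 2 Notation - Preliminaries

**Point sets.** Throughout, $S$ is a general set of $n$ points, and all point sets are subsets of $S$. We write $p<q$ if $p$ is lower than $q$. A point is *between* $p$ and $q$ if its $y$-coordinate is strictly between theirs. We write $R-e$ for $R\setminus\{e\}$, and $R+e$ for $R\cup\{e\}$. The latter notation implies that $e\notin R$.

The *left chain* $L(R)$ consists of the points $x\in R$ such that some non-horizontal line through $x$ has all of $R-x$ strictly to its right. These are the vertices of the left boundary of the convex hull of $R$, including the lowest and the highest point of $R$. We order them by height.

For a point $p\in S$, we denote by $\mathrm{up}(R,p)$ the lowest point of $L(R)$ that is higher than $p$. It exists if and only if $R$ has a point higher than $p$. Similarly, $\mathrm{dn}(R,p)$ is the highest point of $L(R)$ that is lower than $p$.

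**Paths.** We fix an oriented path $P=(v_1,\dots,v_n)$. We set $\sigma_i=+$ if $(v_i,v_{i+1})$ is an arc, and $\sigma_i=-$ otherwise. An UPSE of $P$ into $S$ is then an ordering $p_1,\dots,p_n$ of $S$ that forms a non-crossing polygonal path, with $p_i<p_{i+1}$ exactly when $\sigma_i=+$.

A segment $f$ *precedes* a segment $g$ if every horizontal line that meets both of them either meets $f$ strictly to the left of $g$ or meets them in a common endpoint. A polygonal path on distinct points is *left-to-right* if each edge precedes all later edges. Such a path has no crossings.

**Symmetry.** Reflection in a horizontal line exchanges $+$ with $-$ and $\mathrm{up}$ with $\mathrm{dn}$, and it preserves left and right. We give each definition and statement in one orientation only. Its mirror image is always understood to be included.

### 2.1 Some basic properties of left chains

**Observation 1.** *Let $R$ be a point set and let $e\in R$.*

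- **(H1)** *If $Q\subseteq R$, then $L(R)\cap Q\subseteq L(Q)$. Two consecutive points of $L(R)$ that belong to $Q$ are consecutive in $L(Q)$.*
- **(H2)** *If $e\notin L(R)$, then $L(R-e)=L(R)$.*
- **(H3)** *If $w\in L(R)$ and $w<e$, then $L(R-e)$ and $L(R)$ coincide below $w$.*
- **(H4)** *If $z\in L(R-e)\setminus L(R)$ and $z<e$, then $e=\mathrm{up}(R,z)$.*

Indeed, (H1) holds because a supporting line remains supporting when other points are deleted. It implies (H2) and (H3), and these two imply (H4). We often use (H1) without mention. In particular, it gives

$$\mathrm{up}(T+e,x)\in\{e,\ \mathrm{up}(T,x)\}\qquad\text{for } x\in T\cap L(T+e). \tag{1}$$

**Lemma 1.** *Let $x\in L(R)$ and $z\in L(R-x)$, with $x<z\le \mathrm{up}(R,x)$. Then some non-horizontal line through $z$ has $x$ strictly to its left and no point of $R-x$ strictly to its left. Hence $xz$ precedes every segment with both endpoints in $R-x$.*

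*Proof.* If $z$ is the lowest point of $R-x$, take a line of very small negative slope. Otherwise, take the line through $z$ and $w=\mathrm{dn}(R-x,z)$. Suppose that $x$ is to its right. Then $w$ and $z$ are consecutive in $L(R)$. But $z\in L(R)$ implies $z=\mathrm{up}(R,x)$, so the lower neighbor of $z$ in $L(R)$ is $x\ne w$, a contradiction. □

## 3 A restricted class of UPSEs for oriented paths

A state $(R,x)$ describes the task of drawing the last $|R|$ vertices of $P$ on the set $R$, starting at the *current point* $x\in R$. Its *first, second, third, … signs* are $\sigma_{n-|R|+1},\sigma_{n-|R|+2},\sigma_{n-|R|+3},\dots$, as far as these exist. They depend only on $|R|$.

**Definition 1.** *A pair $(R,x)$ with $x\in R$ is a* state *if it is of one of two kinds.*

- *It is* exposed *if $x\in L(R)$.*
- *With first sign $+$, it is* covered *if $x\notin L(R)$ and the point $v=\mathrm{up}(R,x)$ satisfies two conditions: $x\in L(R-v)$, and $L(R-v-x)$ has a point between $x$ and $v$. We call $v$ the* cover.

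By the symmetry convention, the cover of a covered state with first sign $-$ is $\mathrm{dn}(R,x)$. A covered state has at least four points.

**Definition 2.** *Let $X=(R,x)$ be a state with first sign $+$. If $x$ is the highest point of $R$, then $X$ has no moves. Otherwise, let $v=\mathrm{up}(R,x)$ and $R'=R-x$. The* moves *of $X$ are the following.*

- **(M1)** *If $X$ is exposed: to $(R',z)$, for any $z\in L(R')$ with $x<z\le v$.*
- **(M2)** *If $X$ is covered and its second sign is $+$: to $(R',v)$.*
- **(M3)** *If $X$ is covered and its second sign is $-$: to $(R'-v,z)$, for any $z\in L(R'-v)$ with $x<z<v$.*
- **(M4)** *If the second sign of $X$ is $+$: to $(R',z)$ with $z=\mathrm{up}(R-v,x)$, provided that $(R',z)$ is a covered state with cover $v$.*
- **(M5)** *If $X$ is exposed and its second sign is $-$: to any covered state $(R',z)$ whose cover $b$ satisfies $b<x<z$, provided that $L(R'-b)$ has a point between $b$ and $z$.*

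Move (M3) draws the two edges $xv$ and $vz$. Every other move draws one edge, from $x$ to the new current point. In all cases, the drawn edges agree with the signs. Moves (M1)–(M3) lead to exposed states.

A *successor* of $X$ is the result of one move. We say that $X$ *reaches* $Y$ if a sequence of zero or more moves, called a *walk*, leads from $X$ to $Y$. A walk is *complete* if it ends in a state with one point.

**Observation 2.** *Let $X=(R,x)$ be a state with first sign $+$, and let $v=\mathrm{up}(R,x)$.*

- *(i) If $X$ is exposed, then (M1) allows both $z=v$ and $z=\mathrm{up}(R-x,x)$.*
- *(ii) If $X$ is covered, then $L(R-x)$ has no point between $x$ and $v$.*
- *(iii) If the second sign is $-$, and $z\in L(R-x-v)\setminus L(R-x)$ is between $x$ and $v$, then $X$ reaches $(R-x-v,z)$.*

*Proof.* Statement (i) follows from (H1), and (ii) from (H2). In (iii), a covered state uses (M3). An exposed state first moves to $(R-x,v)$. By (H4), we have $v=\mathrm{up}(R-x,z)$, so $\mathrm{dn}(R-x,v)<z$. Thus a second move (M1) leads to $(R-x-v,z)$. □

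**Lemma 2.** *The path drawn by a complete walk is left-to-right. Hence a complete walk from a state $(S,x)$ draws an UPSE of $P$ into $S$.*

*Proof.* From a covered state, a complete walk makes zero or more moves (M4), all keeping the same cover, and then a move (M2) or (M3). This gives the following property.

> (C) If a complete walk starts in a covered state with first sign $+$ and current point $z$, then neither neighbor of the cover on the drawn path is lower than $z$.

By induction, it suffices to show that each edge drawn by the first move precedes all later edges. We use the notation of Definition 2.

*Move (M1).* This is Lemma 1.

*Moves (M2) and (M3).* Since $x\in L(R-v)$, some non-horizontal line $\ell$ through $x$ has $R'-v$ strictly to its right. Since $x\notin L(R)$, the point $v$ is not strictly to the right of $\ell$. So $xv$ precedes all segments with endpoints in $R'-v$. It remains to consider the edge that leaves $v$.

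In (M2), this edge goes up, so $xv$ precedes it. In (M3), it is $vz$, where $z$ is between $x$ and $v$ and strictly to the right of $\ell$. So $xv$ precedes $vz$. Moreover, $L(R')=L(R)$ gives $v\in L(R')$ and $\mathrm{dn}(R',v)<x<z$. By Lemma 1, $vz$ precedes all later edges.

*Move (M4).* Lemma 1, applied to $R-v$, handles the later edges that are not incident to $v$. By (C), the two edges incident to $v$ lie above the horizontal line through $z$, except possibly for the endpoint $z$.

*Move (M5).* The point $v\in L(R')$ is higher than $b=\mathrm{dn}(R',z)$. Hence $z<v=\mathrm{up}(R-b,x)$. Lemma 1, applied to $R-b$, handles the later edges that are not incident to $b$.

Consider a later edge $qb$. By (C), we have $q\le z$. If $q<x$, no horizontal line meets both $xz$ and $qb$. Otherwise, their common heights range from that of $x$ to that of $q$. At the height of $x$, the edge $qb$ is strictly to the right of $x$, since $x\in L(R)$. At the height of $q$, Lemma 1 shows that $q=z$ or $q$ is strictly to the right of $xz$. By linearity, $xz$ precedes $qb$. □

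## 4 The coupling of nearby states

A state without moves is *final*. A covered state always has a move (M2) or (M3). Thus $(R,x)$ is final exactly in the following cases:

- $|R|=1$;
- the first sign is $+$ and $x$ is the highest point of $R$;
- the first sign is $-$ and $x$ is the lowest point of $R$.

A state is *high* (resp., *low*) if it reaches a final state $(R,x)$ in which $x$ is the highest (resp., lowest) point of $R$. Every state is high or low, and it may be both.

**Observation 3.** *If $x$ is the highest point of $R$, then $(R,x)$ is high.*

Indeed, as long as the first sign is $-$, we can move to the highest remaining point.

Two states $X$ and $Y$ are *linked*, written $X\sim Y$, if both are high or both are low. This relation is reflexive and symmetric, but it need not be transitive. We will use only the following rule: *if $X$ reaches $X'$, $Y$ reaches $Y'$, and $X'\sim Y'$, then $X\sim Y$.*

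The next definition groups an exposed state with states that have one additional point.

**Definition 3.** *Let $x\in L(T)$ and $|T|<n$. The* sign *of the family $\mathcal F(T,x)$ is the first sign of the states with $|T|+1$ points. If this sign is $+$, the members of $\mathcal F(T,x)$ are:*

- *(a) the state $(T,x)$;*
- *(b) the states $(T+e,x)$ with $e\in L(T+e)$ that are exposed or have cover $e$;*
- *(c) the exposed states $(T+e,e)$ such that $x<e$ and $L(T-x)$ has no point between $x$ and $e$.*

Our aim is to prove the following statement for all $k$.

> $\mathcal A(k)$: *If $|T|\le k$, then any two members of $\mathcal F(T,x)$ are linked.*

Let $\mathcal F(T,x)$ have sign $+$, and assume that $x'=\mathrm{up}(T,x)$ exists. Most members can imitate the step from $x$ to $x'$. Exceptions occur only when the first sign of $(T,x)$ is $-$. In that case, we call the following members *short*:

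- the member $(T,x)$, whose *peak* is $x$;
- every member $(T+p,x)$ of type (b) with $x<p<x'$, whose *peak* is $p$.

**Lemma 3.** *Let $\mathcal F(T,x)$ have sign $+$, assume that $x'=\mathrm{up}(T,x)$ exists, and let $T'=T-x$.*

- *(i) Every member that is not short reaches a member of $\mathcal F(T',x')$. In particular, a member of type (c) moves to $(T,x')$.*
- *(ii) Let $X$ be short with peak $p$, and let $d=\mathrm{dn}(T',p)$. If $d$ exists, then $X$ reaches $(T',d)$. If $d$ does not exist or $d<x$, then $X$ reaches the exposed state $(T'+p,p)$.*

*Proof.* (i) If $(T,x)$ is not short, it moves to $(T',x')$.

Let $(T+e,e)$ be of type (c). Since $x'\in L(T')$, we have $e<x'$, and so $x'=\mathrm{up}(T,e)$. Move (M1) leads to $(T,x')=(T'+x,x')$, which is of type (b) in $\mathcal F(T',x')$.

Let $X=(T+e,x)$ be of type (b), and let $v=\mathrm{up}(T+e,x)$. Note that $e\in L(T'+e)$. We distinguish four cases.

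**Case 1:** $v\ne e$. Then $X$ is exposed, and $v=x'$ by (1). So $X$ moves to $(T'+e,x')$, which is of type (b).

**Case 2:** $v=e<x'$. As $X$ is not short, its second sign is $+$. It moves to $(T'+e,e)$ by (M1) or (M2). The point $\mathrm{up}(T'+e,e)=\mathrm{up}(T+e,e)$ belongs to $L(T)$ and is higher than $x$, so it is not lower than $x'$. Hence (M1) leads on to $(T',x')$.

**Case 3:** $v=e>x'$ and $x'\in L(T'+e)$. By Observation 2(ii), $X$ is exposed. It moves by (M1) to $(T'+e,x')$, which is of type (b).

**Case 4:** $v=e>x'$ and $x'\notin L(T'+e)$. If the second sign of $X$ is $-$, then $X$ reaches $(T',x')$ by Observation 2(iii). Assume that it is $+$. By (H4), we have $e=\mathrm{up}(T'+e,x')$. If $L(T'-x')$ has a point between $x'$ and $e$, then $(T'+e,x')$ is a covered state with cover $e$. It is of type (b), and $X$ moves to it by (M4). Otherwise, $(T'+e,e)$ is of type (c), and $X$ moves to it by (M1) or (M2).

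(ii) If $p=x$, then $X=(T'+p,p)$. If $p>x$, then $p=\mathrm{up}(T+p,x)$, so an exposed $X$ moves to $(T'+p,p)$. In both cases, the walk can continue to $(T',d)$ whenever $d$ exists. If $X$ is covered, its cover is $p$. By Definition 1, $d$ exists and $d>x$, and (M3) leads to $(T',d)$. □

**Lemma 4.** *Assume $\mathcal A(|R|-1)$. If $u<v$ are consecutive in $L(R)$, then $(R,u)\sim(R,v)$.*

*Proof.* By symmetry, let the first sign be $+$. Then $(R,u)$ moves to $(R-u,v)$. Both this state and $(R,v)$ belong to $\mathcal F(R-u,v)$. □

The next lemma deals with a change of direction. One walk is about to descend from a point $p$. The other has one more upward step to make, and it has an additional point $b$ below it. The case $p=c$ is allowed.

**Lemma 5.** *Assume $\mathcal A(|Q|-1)$. Let $B=(Q+b+c,c)$ be an exposed state whose first two signs are $+,-$, where $b\in L(Q+b)$ and $b<c$. Let $p\in S\setminus Q$ be higher than $b$. Assume that $u=\mathrm{up}(Q,p)$ exists and*
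$$c<u\le \mathrm{up}(Q+b+c,c).$$
*Let $d=\mathrm{dn}(Q,p)$. Then the following hold.*

- *(i) If $d$ exists and $d>b$, then $B\sim(Q,d)$.*
- *(ii) If $p\in L(Q+p)$, then $B\sim(Q+p,p)$.*

*Proof.* (i) We claim that $B$ moves to $(Q+b,u)$. If $u\in L(Q+b)$, this is a move (M1). Otherwise, $b=\mathrm{dn}(Q+b,u)$ by (H4). The point $d$ is between $b$ and $u$, and it belongs to $L(Q)$ and to $L(Q-u)$. Hence $(Q+b,u)$ is a covered state with cover $b$, and $B$ moves to it by (M5).

In both cases, $(Q+b,u)$ is of type (b) in the family $\mathcal F(Q,u)$, whose sign is $-$. It is not short, because $b<d=\mathrm{dn}(Q,u)$. By Lemma 3(i), it reaches a member of $\mathcal F(Q-u,d)$. The state $(Q,d)$ is of type (b) in that family, so $\mathcal A(|Q|-1)$ gives the claim.

(ii) We use induction on $|Q|$. Let $A=(Q+p,p)$. If $d$ exists, then $A$ moves to $(Q,d)$. By (i), we may therefore assume that $d$ does not exist or $d<b$.

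Then $L(Q)$ has no point between $b$ and $u$. Thus $z=\mathrm{up}(Q+b,b)$ satisfies $z\ge u>c$, and so $z=\mathrm{up}(Q+b,c)$. Two moves (M1) take $B$ first to $(Q+b,z)$ and then to
$$B'=(Q-z+b,\ b).$$

If $d$ does not exist, then $A$ and $B'$ are both low by Observation 3. So let $d<b$. Then $d=\mathrm{dn}(Q,b)$. We consider the first sign of $B'$.

**Case 1:** the sign is $-$. The point $\mathrm{dn}(Q-z+b,b)=\mathrm{dn}(Q+b,b)$ belongs to $L(Q)$, so it is not higher than $d$. Hence $B'$ moves to $(Q-z,d)$, while $A$ moves to $(Q,d)$. Both states belong to $\mathcal F(Q-z,d)$, so they are linked.

**Case 2:** the sign is $+$. We apply the mirror image of (ii), with
$$Q^*=Q-z,\qquad b^*=z,\qquad c^*=p,\qquad p^*=b.$$
We check its assumptions. The state $(Q^*+b^*+c^*,c^*)$ is $A$, which is exposed and has first two signs $-,+$. We have $z\in L(Q)$ and $z>p>b$. Since $d\in L(Q^*)$, the point $u^*=\mathrm{dn}(Q^*,b)$ exists, and
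$$p>b>u^*\ge d\ge \mathrm{dn}(Q+p,p).$$
Finally, $(Q^*+p^*,p^*)$ is the exposed state $B'$. By induction, $A\sim B'$, and so $A\sim B$. □

**Theorem 1.** *Any two members of a family $\mathcal F(T,x)$ are linked.*

*Proof.* We use induction on $|T|$. Thus we assume $\mathcal A(|T|-1)$, which is vacuous for $|T|=1$. By symmetry, let the sign of the family be $+$.

Suppose first that $x$ is the highest point of $T$. A member $(T+e,x)$ with $e>x$ is then exposed, and it moves to $(T-x+e,e)$, whose current point is its highest point. In every other member, the current point is already the highest. By Observation 3, all members are high.

Now let $x'=\mathrm{up}(T,x)$ and $T'=T-x$, and consider two distinct members. If neither is short, they are linked by Lemma 3(i) and induction. Otherwise, the first sign of $(T,x)$ is $-$. Name the two members $A$ and $B$ so that $A$ is short and, if both are short, $A$ has the lower peak. Then $B\ne(T,x)$. Let $p$ be the peak of $A$, and put
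$$u=\mathrm{up}(T',p),\qquad d=\mathrm{dn}(T',p).$$
We have $x\le p<u\le x'$. If $d$ exists, then $A$ reaches $(T',d)$ by Lemma 3(ii).

**Case 1:** $B=(T+b,x)$ is of type (b), with $b>x$.

If $d$ does not exist, then $x$ is the lowest point in both states, and both are low. So assume that $d$ exists. We have $b>p$, because either $b>x'$ or $B$ is short with peak $b$. There are three subcases.

- *$b<u$.* Then $B$ is short and $\mathrm{dn}(T',b)=d$. So $B$ also reaches $(T',d)$.

- *$b>u$ and $u\in L(T'+b)$.* By Observation 2(ii), $B$ is exposed. By (1), we have $u\le \mathrm{up}(T+b,x)$, so $B$ moves to $(T'+b,u)$. By (H3), $\mathrm{dn}(T'+b,u)=d$, so it moves on to $(T'-u+b,d)$. This state and $(T',d)$ are both of type (b) in $\mathcal F(T'-u,d)$, so they are linked.

- *$b>u$ and $u\notin L(T'+b)$.* We claim that $v=\mathrm{up}(T+b,x)$ equals $b$. If $B$ is covered, this holds by definition. If $B$ is exposed, then $v\in L(T'+b)$, and $v\ge u$ by (1). Since $b=\mathrm{up}(T'+b,u)$ by (H4), we get $v\ge b$. Since $b\in L(T+b)$, we also have $v\le b$, which proves the claim. By Observation 2(iii), $B$ reaches $(T',u)$. By Lemma 4, this state is linked to $(T',d)$.

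**Case 2:** $B$ is of type (c), and $p=x$.

Then $A=(T,x)$, and $B$ moves to $(T,x')$. These two states are linked by Lemma 4.

**Case 3:** $B=(T+e,x)$ is of type (b) with $e<x$, or $B=(T+e,e)$ is of type (c) and $p>x$.

Put $(b,c)=(e,x)$ for type (b), and $(b,c)=(x,e)$ for type (c). In both cases, $B=(T'+b+c,c)$ is exposed, $b\in L(T'+b)$, $b<c$, $b<p$ and $b\le x$. We also have
$$c<u\le x'\le \mathrm{up}(T'+b+c,c).$$
For type (b), this follows from $c=x$ and (1). For type (c), the first inequality holds because $L(T')$ has no point between $x$ and $c$. The last one holds because $\mathrm{up}(T+c,c)$ is a point of $L(T)$ higher than $x$.

Thus Lemma 5 applies with $Q=T'$. If $d$ exists and $d>b$, then $B\sim(T',d)$ by Lemma 5(i), and $A$ reaches this state. Otherwise, $d$ does not exist or $d<b\le x$. Then $A$ reaches the exposed state $(T'+p,p)$ by Lemma 3(ii), and this state is linked to $B$ by Lemma 5(ii). □

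From now on, Lemmas 4 and 5 hold without the assumptions on $\mathcal A$.

## 5 The embedding algorithm for oriented paths

A *linked sequence* is a sequence of states $Y_0,\dots,Y_m$ with $Y_{i-1}\sim Y_i$ for $1\le i\le m$.

**Observation 4.** *If a linked sequence starts with a low state and ends with a high state, then one of its states is both low and high.*

Indeed, otherwise each state has exactly one of the two properties, and consecutive states have the same one.

**Lemma 6.** *Any two successors of a state $X$ are joined by a linked sequence of at most $n+2$ successors of $X$.*

*Proof.* We use the notation of Definition 2. Call a successor *basic* if it is obtained by (M1), (M2) or (M3). Exactly one of these three rules applies to $X$. So all basic successors have the same point set, and their current points are consecutive on its left chain. By Lemma 4, they form a linked sequence. It remains to show that every other successor $Y=(R',z)$ is linked to a basic one.

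**Move (M4).** Here $Y$ has cover $v$, and $Y'=(R',v)$ is basic. Let $Q=R'-v-z$. Since $Y$ is covered, $z\in L(Q+z)$, and $d=\mathrm{dn}(Q,v)$ is higher than $z$.

- *The third sign of $X$ is $+$.* Then $Y$ moves to $(Q+v,v)$ by (M2). If $v$ is the highest point of $R'$, then $Y$ and $Y'$ are both high. Otherwise, let $w=\mathrm{up}(R',v)$. Then $Y$ reaches $(Q,w)$ and $Y'$ moves to $(Q+z,w)$. Both states belong to $\mathcal F(Q,w)$, so $Y\sim Y'$ by Theorem 1.

- *The third sign of $X$ is $-$.* Then $Y$ moves to $(Q,d)$ by (M3). If $v$ is the highest point of $R'$, then $d$ is the highest point of $Q$, and $Y$ and $Y'$ are both high. Otherwise, Lemma 5(i), with $b=z$ and $c=p=v$, gives $Y'\sim(Q,d)$.

**Move (M5).** Here $Y$ has a cover $b$ with $b<x<z$. Let $w=\mathrm{up}(R',z)$. Then $b$ and $w$ are consecutive in $L(R')$, and $w=\mathrm{up}(R',x)$. So $Y'=(R',w)$ is basic. Let $Q=R'-b-z-w$. The state $Y'$ moves to $(Q+z+b,b)$.

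- *The third sign of $X$ is $-$.* Then $Y$ moves to $(Q+w+b,b)$ by (M2). If $b$ is the lowest point of $R'$, then $Y$ and $Y'$ are both low, and we are done. Otherwise, let $q=\mathrm{dn}(R',b)$. Then $Y$ reaches $(Q+w,q)$ and $Y'$ reaches $(Q+z,q)$.

- *The third sign of $X$ is $+$.* Let $q=\mathrm{up}(R'-b,b)$. The condition in (M5) gives $q<z$, so $Y$ moves to $(Q+w,q)$ by (M3). By (H3), $L(Q+z)$ and $L(R'-b)$ coincide below $z$. Hence $q=\mathrm{up}(Q+z,b)$, and $Y'$ reaches $(Q+z,q)$.

In both cases, $q$, $z$ and $w$ belong to $L(R'-b)$. Therefore $(Q+w,q)$ and $(Q+z,q)$ are of type (b) in $\mathcal F(Q,q)$, and $Y\sim Y'$ by Theorem 1. □

We can now prove the main result.

**Theorem 2.** *Let $P$ be an $n$-vertex oriented path and let $S$ be a general point set of size $n$. Then $P$ admits an UPSE into $S$. Moreover, the UPSE can be chosen to be left-to-right, with $v_1$ mapped to a point of $L(S)$.*

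*Proof.* By Lemma 4, the states $(S,x)$ with $x\in L(S)$, taken from bottom to top, form a linked sequence. By Observation 3, the first is low and the last is high. So one of them is both low and high.

Let $X$ be any state with at least two points that is both low and high. It is not final, since its current point cannot be both its lowest and its highest point. Hence it has a low successor and a high successor. By Lemma 6 and Observation 4, some successor of $X$ is both low and high.

Repeating this step gives a complete walk from a state $(S,x)$ with $x\in L(S)$. The theorem follows from Lemma 2. □

We do not need to decide whether a given state is high or low in order to find this walk. It is enough to carry certificates. A *high witness* (resp., *low witness*) of a state is a walk from it to a final state whose current point is highest (resp., lowest).

Whenever we proved that $Y\sim Y'$, we did so by giving explicit moves. Following these moves yields a procedure LINK$(Y,Y')$, which returns either high witnesses for both states or low witnesses for both. Algorithm 1 combines this procedure with a binary search.

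---

**Algorithm 1:** PATH-UPSE$(P,S)$

**input:** An $n$-vertex oriented path $P$ and a general point set $S$ of size $n$.

**output:** An UPSE of $P$ into $S$.

1. Let $Y_0,\dots,Y_m$ be the states $(S,x)$, $x\in L(S)$, from bottom to top. Compute a low witness of $Y_0$ and a high witness of $Y_m$ by Observation 3.
2. Set $i=0$ and $j=m$.
3. **While** $j>i+1$: let $h=\lfloor (i+j)/2\rfloor$, and make moves (M1)–(M3) from $Y_h$ until a final state is reached. **If** this walk is a low witness, set $i=h$; **else** set $j=h$.
4. **If** $i=j$, set $X=Y_i$. **Else** call LINK$(Y_i,Y_j)$, and set $X=Y_i$ if it returns high witnesses and $X=Y_j$ if it returns low witnesses.
5. Append $X$ to the output walk. **If** $X$ has one point, **return** the path drawn by this walk.
6. Use Lemma 6 to join the second state of the low witness of $X$ to the second state of its high witness by a linked sequence $Y_0,\dots,Y_m$. The rest of these two walks are the witnesses of $Y_0$ and $Y_m$. **Go to** line 2.

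---

**Theorem 3.** *An UPSE of an $n$-vertex oriented path into a general point set of size $n$ can be constructed in $O(n^2\log^3 n)$ time.*

*Proof.* In lines 2 and 3, the algorithm always holds a low witness of $Y_i$ and a high witness of $Y_j$. After line 4, it therefore holds both witnesses of $X$. Correctness follows as in Theorem 2.

For the running time, we count comparisons and arithmetic operations at unit cost. We use the structure of Overmars and van Leeuwen [14], which keeps the convex hull of at most $n$ points in a balanced search tree, with $O(\log^2 n)$ time per insertion or deletion. Searching in this tree evaluates $\mathrm{up}$, $\mathrm{dn}$ and membership in the left chain in $O(\log n)$ time. Hence each walk in lines 1 and 3 takes $O(n\log^2 n)$ time, including the initialization of the structure.

Each case in the proofs of Lemmas 3–6 and Theorem 1 makes $O(1)$ moves and $O(1)$ such queries, on sets that differ from the current one in $O(1)$ points. It then either finishes with a single run to a final state for each walk, or continues with a single smaller instance. So LINK also takes $O(n\log^2 n)$ time.

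There are at most $n$ rounds, each with $O(\log n)$ walks and at most one call of LINK. This gives the stated bound. □

## 6 Application to simultaneous embeddings

Several digraphs with $n$ vertices each have an *upward simultaneous embedding without mapping* if there is one set of $n$ points into which each of them has an UPSE (see [6]).

Every upward planar digraph has an upward planar straight-line drawing [8]. A small perturbation makes the vertex set of this drawing general. Also, a disjoint union of oriented paths becomes a single oriented path when arcs are added between its components. Theorem 2 thus gives the following.

**Theorem 4.** *Let $G$ be an $n$-vertex upward planar digraph. Then $G$ has an UPSE into a set of $n$ points into which every $n$-vertex disjoint union of oriented paths also has an UPSE.* □
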